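# The linear law for the dynamical entropy of the separatrix map

Claude

*Autonomous unpublished manuscript*

## Abstract

Shevchenko found numerically that the dynamical entropy $h$ of the separatrix map in natural variables is close to $2\pi\lambda$, where $\lambda$ is the adiabaticity parameter, and asked whether the dependence is exactly linear. For the map with a vanishingly weak noise in the energy, we prove a linear law, with its exact coefficient, at both ends of the range of $\lambda$. As $\lambda\to0$, one has $h\sim2\pi\lambda/|\sin(c/2)|$ for all values of the phase parameter $c$ outside a set of vanishing measure. The noise amplitude may range from $\lambda^{3/2}$, up to a logarithmic factor, to $o(\lambda^{1/2})$. The observed slope $2\pi$ is the minimum of this coefficient. As $\lambda\to\infty$, the ratio $h/\lambda$ tends to a positive constant independent of $c$. The two slopes therefore differ in general, and the dependence is not exactly linear. For zero noise we prove upper bounds only.

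## 1. Introduction

In Chirikov's account [1, 2], the dynamical entropy of a conservative system is the rate of local instability integrated over phase space. For a chaotic domain of measure $\mu$ with maximum Lyapunov exponent $L$, it equals [3]

$$h=L\mu. \tag{1}$$

Regular islands make both factors erratic functions of the parameters, while the product is observed to vary smoothly [4].

The separatrix map describes the chaotic layer of a perturbed nonlinear resonance. It depends on the adiabaticity parameter $\lambda$ and on a phase $c$. Shevchenko [5] computed the exponent and the layer width for $\lambda\le5$, choosing $c$ to make the layer narrowest, and obtained $h\approx2\pi\lambda$. He asked whether $h$ is exactly proportional to $\lambda$, and suggested that $h/\lambda$ might also be nearly independent of $c$.

For $\lambda\gg1$, a linear law was obtained heuristically by replacing the map locally with the standard map [2, 6]. For $\lambda\ll1$, the width of the layer was studied in [7, 8], and the exponent was computed numerically in [9]. We know of no earlier derivation of the slope $2\pi$, and of no proof of a linear law in either limit.

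The closest rigorous results concern the standard map with a large parameter $K$. Blumenthal, Xue and Young [10] estimated its exponent under weak noise. Without noise, OpenAI [11] proved that the entropy is positive for all large $K$, and Slijepčević [12] proved that it is $\ln K+O(1)$. These proofs need strong expansion on nearly all of phase space, which the separatrix map does not have in either limit.

Our main result is the formula

$$h=\frac{2\pi\lambda}{|\sin(c/2)|}\,(1+o(1)),\qquad\lambda\to0. \tag{2}$$

We prove it with a noise that tends to zero and may be much weaker than the nonlinearity $\lambda$. The instability comes from rare passages near the singular line of the map. Each passage shears tangent vectors by an amount with Cauchy tails, and the mean growth under such a shear can be computed exactly, as in Lloyd's model of disorder [13]. We find a norm in which the two kinds of passages together stretch all directions equally.

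We also prove the large-$\lambda$ formula of [2, 6] under weak noise. For zero noise our results are one-sided, and we do not prove that the entropy is positive.

## 2. Separatrix map

Near the separatrix of a periodically perturbed pendulum, the relative energy $w$ and the perturbation phase $\tau$ obey [2]

$$w'=w-W\sin\tau,\qquad \tau'=\tau+\lambda\ln(32/|w'|).$$

In the natural variables $y=w/W$, $x=\tau+\pi$, with $c=\lambda\ln(32/|W|)$, this is the case $\sigma=0$ of

$$y_{j+1}=y_j+\sin x_j+\sigma\eta_{j+1},\qquad x_{j+1}=x_j-\lambda\ln|y_{j+1}|+c\pmod{2\pi}. \tag{3}$$

Here the $\eta_j$ are independent standard Gaussian variables and $\sigma$ is the noise amplitude. Noise carries orbits across invariant curves. To keep the phase space finite we take $y$ modulo $2Y$, with representative in $[-Y,Y)$. Area is invariant. The symbol $\mathbb E$ denotes the average over the noise and over a uniformly distributed initial point.

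The tangent map is

$$\delta y_{j+1}=\delta y_j+\cos x_j\,\delta x_j,\qquad \delta x_{j+1}=\delta x_j-\lambda\,\delta y_{j+1}/y_{j+1}.$$

If $M_n$ is the product of its first $n$ steps, we put

$$\bar L=\lim_{n\to\infty}\frac1n\mathbb E\ln\|M_n\|=\inf_n\frac1n\mathbb E\ln\|M_n\|,\qquad h=4\pi Y\bar L. \tag{4}$$

For $\sigma=0$, $h$ is the sum of the products (1) over all chaotic components. A layer lying in $|y|<Y$ is unaffected by the gluing at $\pm Y$, and its entropy is at most $h$.

For $\sigma>0$ we use Furstenberg's formula [14]. The Markov chain formed by the point and the direction of a tangent vector $v_j$ has a stationary law under which the point is uniform and

$$\bar L=\mathbb E\ln(|v_{j+1}|/|v_j|). \tag{5}$$

To obtain this law, start with an isotropic $v_0$ and take a limit of time-averaged laws. This works because the transition operator preserves continuous functions and the expected one-step growth is continuous. We always use this law when $\sigma>0$.

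Near a level $y$ with $|y|\gg1$, put $p=c-\lambda\ln|y|$ and $k=\lambda/y$. The map is then close to the standard map

$$T_k:\quad p'=p-k\sin x,\qquad x'=x+p'\pmod{2\pi}. \tag{6}$$

Let $h_{\rm st}(K)$ be the Lyapunov exponent of $T_{\pm K}$ averaged over the torus. By Pesin's formula [15], it is the entropy studied in [11, 12].

For small $\lambda$ and $0<c<2\pi$ we use different variables:

$$A=\frac1{2\sin(c/2)},\qquad\theta_j=x_{j-1}+\frac c2,\qquad I_j=y_j+A\cos\theta_j.$$

Let $\ell$ be the $2Y$-periodic extension of $\ln|y|$, and put $e_j=-\lambda\ell(y_j)$. Since $\sin x=A\cos(x-c/2)-A\cos(x+c/2)$, the map becomes

$$\theta_{j+1}=\theta_j+c+e_j,\qquad I_{j+1}=I_j+A[\cos(\theta_j+e_j)-\cos\theta_j]+\sigma\eta_{j+1}. \tag{7}$$

The pair $(\theta_j,I_j)$ is uniformly distributed. The curves $I=\mathrm{const}$ that cross the singular line $y=0$ fill the band $|I|<A$, of area $4\pi A$.

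Write $\langle\cdot\rangle$ for the average over $\theta$, and put $\Gamma(I)=\langle\ell(I-A\cos\theta)\rangle$. Let $Y>2A$. By Jensen's formula, $\Gamma=\ln(A/2)$ for $|I|\le A$, and $|\Gamma'|=(I^2-A^2)^{-1/2}$ for $A<|I|<Y-A$. Elsewhere $\Gamma$ is Lipschitz, so $\Gamma'$ is integrable. In the band, the mean phase advance per step is

$$\omega=c-\lambda\ln(A/2).$$

## 3. Lyapunov exponents and dynamical entropy

Put $\Lambda=\ln(1/\lambda)$. We call $c$ *nonresonant* if

$$\operatorname{dist}\Big(\frac{k\omega}{2\pi},\mathbb Z\Big)\ge\frac1{k\Lambda^2}\qquad\text{for all integers }1\le k\le1/\lambda. \tag{8}$$

On a compact subinterval of $(0,2\pi)$, summation over $k$ shows that the remaining values of $c$ have measure $O(1/\Lambda)$.

**Theorem 1.** *There is an absolute constant $\beta$ with the following property. Fix $0<c_0<\pi$ and $Y>1/\sin(c_0/2)$. Let $\lambda\to0$, with nonresonant $c=c(\lambda)\in[c_0,2\pi-c_0]$.*

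*(a) If $\sigma\ge\lambda^{3/2}\Lambda^\beta$ and $\sigma^2/\lambda\to0$, then*
$$h=\frac{2\pi\lambda}{\sin(c/2)}(1+o(1)).$$

*(b) If $\sigma\le\Lambda^{-\beta}$ and $\sigma^2/(\lambda\Lambda)\to\infty$, then*
$$h=\frac{\pi^2\lambda}{\sqrt2\,\sin(c/2)}(1+o(1)).$$

*(c) If $\sigma=0$, then $h=O(\lambda\ln\ln(1/\lambda))$.*

**Theorem 2.** *Fix $\kappa>0$, let $Y=\lambda/\kappa$, and put*

$$C_\infty(\kappa)=4\pi\int_\kappa^\infty h_{\rm st}(K)\frac{dK}{K^2}.$$

*Let $\lambda\to\infty$, with $c$ arbitrary. If $\sigma\to0$ and $\sigma\ge\lambda^{-\alpha}$ for some fixed $\alpha>0$, then $h/\lambda\to C_\infty(\kappa)$. If $\sigma=0$, then $\limsup h/\lambda\le C_\infty(\kappa)$.*

The integral is finite because $h_{\rm st}(K)=O(\ln(2+K))$. It is positive because $h_{\rm st}(K)>0$ for all large $K$ [11].

Sections 3.1–3.5 prove Theorem 1, and Section 3.6 proves Theorem 2.

### 3.1. Growth in one step

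Let $v=(a,b)=(\delta\theta,\delta I)$ and $s=A\sin\theta$. By (7), one step multiplies $v$ by

$$1+X=U\Big(1-\frac\lambda yZ\Big),\qquad Z=\begin{pmatrix}s&1\\-s^2&-s\end{pmatrix},\quad U=\begin{pmatrix}1&0\\A\sin\theta-A\sin(\theta+e)&1\end{pmatrix}. \tag{9}$$

Here $Z^2=0$ and $\|X\|\le C\lambda/|y|$. Introduce the envelope

$$V(y)=\min\{\lambda/|y|,\ (\lambda/|y|)^{3/4}\},\qquad\int V\,dy\le C\lambda\Lambda.$$

Both $\ln\|1+X\|$ and the angle through which the step turns $v$ are at most $CV(y)$.

We measure vectors in the norm $|v|_I=|b+i\rho(I)a|$, where $\rho$ is a smooth positive periodic function to be chosen later. Constants may depend on $\rho$, $c_0$ and $Y$. By stationarity, these changes of variables and of norm do not affect (5).

Let $\xi$ denote the triple formed by $\theta$, $I$ and the direction of $v$. The factor $1-\lambda Z/y$ multiplies the norm by $|1-\lambda\zeta/y|$, where $\zeta(\xi)=(b+sa)(i\rho-s)/(b+i\rho a)$. Explicitly,

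$$\operatorname{Im}\zeta=\frac{\rho(b+sa)^2}{|v|_I^2}\ge0,\qquad\operatorname{Re}\zeta=\frac{(b+sa)(\rho^2a-sb)}{|v|_I^2}. \tag{10}$$

The factor $U$ and the change of $I$ add to the logarithm of the norm a smooth function of $e$ and $\sigma\eta$. Its term linear in $\sigma\eta$ has mean zero. Its term linear in $e$ is $e\nu(\xi)+O(|e|V)$, where

$$\nu=-A\cos\theta\,\frac{ab}{|v|_I^2}-s\,\partial_I\ln|v|_I. \tag{11}$$

Consequently, for every $j$,

$$\bar L=\mathbb E\,\Phi(y_j;\xi_j)+O(\lambda^2\Lambda^2+\sigma^2),\qquad\Phi(y;\xi)=\ln\Big|1-\frac{\lambda\zeta}y\Big|-\lambda\nu\,\ell(y). \tag{12}$$

If $\rho$ is constant, the error $O(\sigma^2)$ is absent.

Since $|1-\lambda\zeta/y|\ge(1+C\lambda/|y|)^{-1}$, we have $|\Phi|\le C\ln(1+\lambda/|y|)$ and $|\partial_\xi\Phi|\le C(\lambda/|y|)(1+\lambda/|y|)$. Interpolation gives

$$|\Phi|\le CV(y),\qquad|\Phi(y;\xi)-\Phi(y;\xi')|\le CV(y)\operatorname{dist}(\xi,\xi')^{1/4}. \tag{13}$$

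### 3.2. Comparison with a rotation

Put $r=\sigma^{2/3}$ in cases (a) and (b), and $r=\lambda\Lambda^\beta$ in case (c). After $1/r$ steps, the spread produced by the noise is comparable to the gaps between the visited phases. Define

$$N=\lceil\Lambda^4/r\rceil,\qquad m=\lfloor\Lambda^{-11}/r\rfloor,\qquad S=r\Lambda^4,\qquad\varepsilon=r+\lambda/r\le2\Lambda^{-2\beta/3}.$$

We write $O^*(f)$ for $O(\Lambda^Cf)$ with an absolute exponent $C$ that does not depend on $\beta$. We take $\beta$ so large that each of the finitely many terms $O^*(\varepsilon^{1/4})$ below tends to zero.

The Denjoy–Koksma inequality [16] states that, if $q$ is the denominator of a convergent of $\omega/2\pi$, then

$$\Big|\sum_{i<q}f(\theta+i\omega)-q\langle f\rangle\Big|\le\operatorname{Var}f.$$

By (8), each denominator not exceeding $1/\lambda$ is followed by one at most $\Lambda^2$ times larger. So any $n\le1/\lambda$ is a sum of $O(\Lambda^3)$ denominators, and

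$$\Big|\sum_{i<n}f(\theta+i\omega)-n\langle f\rangle\Big|\le C\Lambda^3\operatorname{Var}f. \tag{14}$$

For $i\le2N$ define the reference motion

$$\bar\theta_i=\theta_0+i\omega,\quad\bar y_i=I_0-A\cos\bar\theta_i,\quad\hat I_i=I_0+\sigma\sum_{k=1}^i\eta_k,\quad\hat y_i=\hat I_i-A\cos\bar\theta_i.$$

The pair $(\bar\theta_i,\hat I_i)$ is uniformly distributed. Call the time $i$ *close* if $|\bar y_i|\le S$, and *far* otherwise. This depends only on the initial point. Call $I_0$ *inner* if $|I_0|\le A-\Lambda^{-4}$, and *outer* if $|I_0|\ge A+\Lambda^{-4}$.

For inner $I_0=A\cos\theta_*$ we have

$$|I_0-A\cos\theta|\ge C^{-1}\Lambda^{-2}\operatorname{dist}(\theta,\{\pm\theta_*\}). \tag{15}$$

The function $S/(|I_0-A\cos\theta|+S)$ thus has mean $O^*(r)$ and bounded variation. By (14),

$$\sum_{i\le2N}\frac S{|\bar y_i|+S}=O^*(1). \tag{16}$$

In particular, there are $O^*(1)$ close times, and $\sum_{\rm far}\lambda/|\bar y_i|=O^*(\varepsilon)$.

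**Lemma 1.** *Let $I_0$ be inner and $j\le2N$. Suppose that $|\eta_1+\dots+\eta_i|\le2\Lambda\sqrt N$ for $i\le j$, and that $|y_i|\ge\lambda^{10}$ at all close times $i<j$. Then*

$$|\theta_i-\bar\theta_i|+|I_i-\hat I_i|=O^*(\lambda)\qquad(i\le j).$$

*Proof.* Suppose inductively that the left side is at most $r$ for $i<n$. Then $|y_i-\bar y_i|\le Cr\Lambda^3$ for these $i$. With $\ell_S(y)=\ln\max(|y|,S)$, it follows that

$$|\ell(y_i)-\ell_S(\bar y_i)|\le C\Lambda S/(|\bar y_i|+S).$$

By (16), these differences sum to $O^*(1)$.

The function $\ell_S(I_0-A\cos\theta)$ has mean $\ln(A/2)+O^*(r)$, by (15). Its product with $\sin\theta$ has mean zero. Both have variation $O(\Lambda)$. Since $Nr=O^*(1)$, inequality (14) gives

$$\sum_{i<n}\big(\ell(y_i)-\ln(A/2)\big)=O^*(1),\qquad\sum_{i<n}\ell(y_i)\sin\bar\theta_i=O^*(1).$$

By (7), $\theta_n-\bar\theta_n$ is $-\lambda$ times the first sum. Likewise $I_n-\hat I_n$ is $\lambda A$ times the second, up to $O(N\lambda\Lambda(r+\lambda\Lambda))=O^*(\lambda)$. Both differences are $O^*(\lambda)$, which is less than $r$. This closes the induction. ∎

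Let $\mathcal G_j$ be the event that $|y_i|\ge\lambda^{10}$ for all $i<j$, and that every sum of $n$ consecutive terms among $\eta_1,\dots,\eta_j$ is at most $\Lambda\sqrt n$ in modulus. For $j\le2N$, its complement has probability $O(\lambda^9)$. Since $V$ is bounded in $L^{5/4}$, Hölder's inequality shows that an event of this probability contributes $o(\lambda)$ to $\mathbb EV(y_j)$ and to $\mathbb EV(\hat y_j)$. We may therefore insert or remove such events freely.

On $\mathcal G_j$, for any $I_0$, equation (7) also gives the crude bound

$$|\theta_i-\bar\theta_i|+|I_i-\hat I_i|\le CN\lambda\Lambda=O^*(\varepsilon)\qquad(i\le j). \tag{17}$$

### 3.3. Passages near the singular line

Here $\sigma>0$. Let $\bar\xi_j$ consist of $\bar\theta_j$, $\hat I_m$ and the direction of $v_m$. We prove that

$$\mathbb E\,\Phi(y_j;\xi_j)=\mathbb E\,\Phi(\hat y_j;\bar\xi_j)+o(\lambda)\quad\text{uniformly for }N\le j\le2N. \tag{18}$$

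Call an inner $I_0$ *separated* if $\operatorname{dist}(2\theta_*+k\omega,2\pi\mathbb Z)>r\Lambda^7$ for all integers $|k|\le m$. By (15), at a close time the phase $\bar\theta_i$ lies within $Cr\Lambda^6$ of $\theta_*$ or $-\theta_*$. For separated $I_0$, two close times therefore differ by more than $m$. This follows from (8) if the signs agree, and from the definition if they differ.

*Exceptional values.* Suppose $I_0$ is neither outer nor separated. Then either it lies within $\Lambda^{-4}$ of $\pm A$, or it is inner and belongs to one of $O(m)$ intervals of length $O(r\Lambda^7)$. Use (17) in the first case and Lemma 1 in the second. On $\mathcal G_j$, both $I_j$ and $\hat I_j$ then lie in a fixed set $E$ of measure $O(\Lambda^{-4})$.

For each $y$, the phases with $y+A\cos\theta\in E$ have measure at most $C|E|^{1/2}$. Hence these values of $I_0$ contribute to either side of (18) at most

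$$C|E|^{1/2}\int V\,dy=O(\lambda/\Lambda). \tag{19}$$

*Outer values.* On $\mathcal G_j$, by (17), all $|y_i|$ and $|\hat y_i|$ exceed $\Lambda^{-4}/2$. Both $|y_j-\hat y_j|$ and $\operatorname{dist}(\xi_j,\bar\xi_j)$ are then $O^*(\varepsilon)$. The two values of $\Phi$ differ by $\lambda O^*(\varepsilon^{1/4})$, unless $y_j$ and $\hat y_j$ lie on opposite sides of the glued line $y=\pm Y$. That event has probability $O^*(\varepsilon)$, and $\Phi=O(\lambda)$ on it.

*Separated values.* Lemma 1 alone is insufficient at a close time, because $\Phi$ varies on the scale $\lambda$. The next lemma supplies the missing information.

For $j\ge m$, write $\eta_i=\eta_i'+g/\sqrt m$ for $j-m<i\le j$, where $\sum\eta'_i=0$. Then $g$ is a standard Gaussian variable independent of the $\eta_i'$. Let $\mathcal H_j$ be the event that $|g|\le\Lambda$ and that all partial sums of the $\eta_i'$ are at most $2\Lambda\sqrt m$ in modulus. Note that $\mathcal G_j\subset\mathcal G_{j-m}\cap\mathcal H_j$.

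**Lemma 2.** *Let $I_0$ be separated and let $j\in[m,2N]$ be close. Condition on a history up to time $j-m$ belonging to $\mathcal G_{j-m}$. Restricted to $\mathcal H_j$, the laws of $y_j$ and $\hat y_j$ have densities that are $O^*(1/r)$ and differ by $O^*(\varepsilon/r)$.*

*Proof.* Fix the $\eta_i'$ and vary $g\in[-\Lambda,\Lambda]$. All times in $[j-m,j)$ are far, so Lemma 1 applies for every such $g$. Thus

$$y_j(g)=\hat y_j(g)+O^*(\lambda),\qquad\hat y_j(g)=\hat y_j(0)+tg,$$

where $t=\sigma\sqrt m$ and $1/t=O^*(1/r)$.

By (9) and (16), every product of consecutive tangent matrices in this time interval is $1+O^*(\varepsilon)$. Summing the effects of the $m$ noise terms gives $dy_j/dg=t(1+O^*(\varepsilon))$. The inverses of the two functions of $g$ therefore differ by $O^*(\varepsilon)$, and their derivatives differ by $O^*(\varepsilon/r)$.

Now change variables, using that the Gaussian density is bounded and Lipschitz. Where only one inverse is defined, $|g|\ge\Lambda-1$ and the density is negligible. Finally, integrate over the $\eta_i'$. ∎

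Fix the initial state, with $I_0$ separated. By Lemma 1 and (16), on $\mathcal G_j$ we have

$$\operatorname{dist}(\xi_j,\bar\xi_j)\le D:=O^*(\varepsilon)+C\sum_{m\le i<j,\ i\text{ close}}V(y_i)\mathbf 1_{\mathcal G_i}.$$

The sum has $O^*(1)$ terms, each of conditional mean $O^*(\lambda/r)$ by Lemma 2. So the conditional mean of $D^{1/4}$ is $O^*(\varepsilon^{1/4})$.

If $j$ is far, Lemma 1 and (13) show that the two values of $\Phi$ differ on $\mathcal G_j$ by at most $C(\lambda/|\bar y_j|)(D^{1/4}+O^*(\varepsilon))$.

If $j$ is close, both $D$ and $\bar\xi_j$ are determined by the history up to time $j-m$. By (13) and Lemma 2, replacing $\xi_j$ with $\bar\xi_j$ changes the conditional mean by $O^*(\varepsilon^{1/4}\lambda/r)$. Replacing $y_j$ with $\hat y_j$ then changes it by $O^*(\varepsilon/r)\int V\,dy$.

In both cases the error is $O^*(\varepsilon^{1/4})\,\lambda/(|\bar y_j|+S)$. Since $\bar y_j$ is uniform, its average over the initial state is $\lambda O^*(\varepsilon^{1/4})=o(\lambda)$. This proves (18).

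### 3.4. The mean growth rate

Let $\gamma_t$ be the periodized Gaussian density of standard deviation $t$, and put $\ell_t=\ell*\gamma_t$. For functions of $\xi$ we use the norm $\|F\|=\int\sup_v|F|\,d\theta\,dI$. With $u=I-A\cos\theta$, define

$$F_t(\xi)=\pi\operatorname{Im}\zeta\;\gamma_t(u)-\operatorname{Re}\zeta\;\ell_t'(u)-\nu\,\ell_t(u).$$

For $t\le1$ we claim that

$$\Big\|\int\Phi(y;\xi)\gamma_t(y-u)\,dy-\lambda F_t\Big\|\le C\lambda^2\Lambda/t. \tag{20}$$

The starting point is the elementary integral underlying Lloyd's model,

$$\int_{-Y}^Y\ln|1-\lambda\zeta/y|\,dy=\pi\lambda\operatorname{Im}\zeta+O(\lambda^2).$$

Since $\ell'$ is the principal value of $1/y$, the difference in (20) equals

$$O(\lambda^2)\gamma_t(u)+\int\Big(\ln\Big|1-\frac{\lambda\zeta}y\Big|+\frac{\lambda\operatorname{Re}\zeta}y\Big)\big(\gamma_t(y-u)-\gamma_t(u)\big)\,dy.$$

The first bracket is $O(\min\{\lambda/|y|,\lambda^2/y^2\})$. The modulus of the second has $u$-integral $O(|y|/t)$. This gives (20).

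Given the history up to time $m$, the variable $\hat y_j$ is Gaussian with centre $\hat I_m-A\cos\bar\theta_j$ and standard deviation $t_j=\sigma\sqrt{j-m}\asymp r\Lambda^2$. So (12), (18) and (20) give

$$\bar L/\lambda=\mathbb EF_{t_j}(\bar\xi_j)+o(1).$$

This holds in case (a), and in case (b) provided $\rho$ is constant.

Choose a convergent denominator $q\in[N\Lambda^{-4},N\Lambda^{-2}]$, and average over $N\le j<N+q$. Put $t=t_N$. The functions $\gamma_{t/2}$, $\ell_{t/2}$ and $\ell'_{t/2}$ have $L^1$ norms $O(\Lambda)$. Convolving them with a further Gaussian gives

$$\|F_{t_j}-F_t\|\le C\Lambda q/N\le C/\Lambda,\qquad\|\partial_\theta F_t\|\le C\Lambda/t.$$

By the Denjoy–Koksma inequality, replacing the average over $j$ with the average over $\theta$ costs $C\Lambda/(qt)\le C/\Lambda$. Hence

$$\bar L/\lambda=\mathbb E\,\langle F_t\rangle(\hat I_m,v_m)+o(1). \tag{21}$$

Terms odd in $s$ have zero average. By (10) and (11),

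$$|v|_I^2\langle F_t\rangle=\pi\rho\big(b^2\langle\gamma_t\rangle+a^2\langle s^2\gamma_t\rangle\big)-\rho^2ab\,\langle\ell_t'\rangle+ab\,\langle s^2\ell_t'+A\cos\theta\,\ell_t\rangle.$$

The last average vanishes, because its integrand is $\partial_\theta(s\,\ell_t(u))$.

Put $R=\sqrt{A^2-I^2}$ in the band and $R=0$ outside it. The three remaining averages are the convolutions of $\gamma_t$ with the integrable functions $\mathbf 1_{|I|<A}/(\pi R)$, $R/\pi$ and $\Gamma'$. Since $t\to0$, we may replace $\langle F_t\rangle$ in (21) with

$$F(I,v)=\frac{(\rho/R)\,b^2+(R/\rho)\,\rho^2a^2}{b^2+\rho^2a^2}\,\mathbf 1_{|I|<A}-\frac{\rho^2ab}{b^2+\rho^2a^2}\,\Gamma'(I). \tag{22}$$

The replacement is uniform in $c$, since $A$ ranges over a compact set.

*Proof of (a).* Given a small $\delta>0$, choose a smooth positive $\rho$ with $\rho=R$ where $R\ge\delta$, and $R\le\rho\le\delta$ elsewhere. Then $F=1$ where $R\ge\delta$, whatever the direction of $v$. In the rest of the band, $0\le F\le\delta/R$. Outside the band, $|F|\le\delta|\Gamma'|/2$. Thus $\|F-\mathbf 1_{|I|<A}\|=O(\delta)$.

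Since $\hat I_m$ is uniform, (4) and (21) give $h/\lambda=4\pi A+O(\delta)+o(1)$. Let $\lambda\to0$ and then $\delta\to0$. ∎

*Proof of (b).* Take $\rho=A/\sqrt2$. The integrals of $1/R$ and $R$ over the band are $\pi$ and $\pi\rho^2$, and $\int\Gamma'=0$. Hence $\int F\,dI=\pi\rho$ for every $v$.

Approximate $F$ in the norm $\|\cdot\|$ by a smooth function $G$. Since $\mathbb E|I_m-\hat I_m|\le C\lambda m\to0$, stationarity gives $\mathbb EG(\hat I_m,v_m)=\mathbb EG(I_n,v_n)+o(1)$ for every $n$.

Choose $n$ with $\sigma^2n\to\infty$ and $\lambda\Lambda n\to0$. By the second condition, $I_n-\hat I_n$ and the angle between $v_n$ and $v_0$ tend to zero in mean. By the first, $\hat I_n$ is asymptotically uniform and independent of $v_0$. Therefore $\bar L/\lambda=\pi\rho/(2Y)+o(1)$, that is, $h/\lambda=\sqrt2\,\pi^2A+o(1)$. ∎

### 3.5. The bound without noise

*Proof of (c).* By (4), it suffices to show that the product of the first $N$ matrices (9) has mean logarithmic norm $O(N\lambda\ln\Lambda)$. As above, the complement of $\mathcal G_N$ contributes $o(N\lambda)$. By the argument for (19), so do the values of $I_0$ that are neither inner nor outer.

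For the remaining orbits, $\sum_{\rm far}\|X_i\|=O^*(N\lambda)=o(1)$. Moving all far factors to the left conjugates each close factor by a bounded matrix. The logarithmic norm of the product is therefore at most

$$\Big\|\sum_{\rm far}X_i\Big\|+O^*(N^2\lambda^2)+C\sum_{\rm close}V(y_i).$$

The middle term is $o(N\lambda)$. Close times occur only for inner $I_0$, and at such times $|y_i|\le2S$ by Lemma 1. So the last term has mean at most $CN\int_{|y|\le2S}V\,dy=O(N\lambda\ln\Lambda)$.

In the first term, Lemma 1 and (17) allow us to replace $X_i$ with $\lambda G(\bar\theta_i)$, at a total mean cost $o(N\lambda)$. Here

$$G(\theta)=\Big[-\frac Zu+A\cos\theta\,\ell(u)\begin{pmatrix}0&0\\1&0\end{pmatrix}\Big]\mathbf 1_{|u|>S},\qquad u=I_0-A\cos\theta\pmod{2Y},$$

and the glued line is handled as in Section 3.3. Since $\operatorname{Var}G=O(1/S)$, inequality (14) gives $\sum G(\bar\theta_i)=N\langle G\rangle+o(N)$.

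For inner $I_0$, the principal value of $\langle1/u\rangle$ is $\Gamma'(I_0)=0$, and truncation at $|u|=S$ changes it by $O^*(S)$. Terms odd in $s$ average to zero, and $s^2=R^2+u(I_0+A\cos\theta)$. Thus $\langle G\rangle=O(1)$.

For outer $I_0$, we have $\|\langle G\rangle\|\le C(1+(I_0^2-A^2)^{-1/2})$, which is integrable. So the first term has mean $O(N\lambda)$. ∎

### 3.6. The limit of large $\lambda$

Now $k_j=\lambda/y_j$ has density $\kappa/(2k^2)$ on $|k|\ge\kappa$. Since $h=4\pi\lambda\bar L/\kappa$, we must compare $\bar L$ with

$$L_*=\kappa\int_\kappa^\infty h_{\rm st}(K)K^{-2}dK.$$

The logarithmic norm of one step has a bounded second moment. So an event of probability $P$ contributes $O(\sqrt P)$ to the mean of any growth rate per step.

Fix a large $\bar K$. The event $\mathcal K=\{|k_0|\le\bar K\}$ has probability $1-\kappa/\bar K$. Put $Q=\min(\lambda,1/\sigma)$ and $n=\lfloor a_0\ln Q\rfloor$, where $a_0>0$ is small depending on $\bar K$. Let $B_1,B_2,\dots$ be the tangent products over consecutive blocks of $n$ steps, and set

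$$l_i=\tfrac1n\ln\|B_i\|,\qquad d_i=l_i+l_{i+1}-\tfrac1n\ln\|B_{i+1}B_i\|.$$

**Lemma 3.** *For each fixed $i$, both $d_i$ and $l_{i+1}-l_i$ tend to zero in probability on $\mathcal K$. Moreover, $\mathbb El_i=L_*+O(\bar K^{-1/2})+o(1)$.*

*Proof.* Cut the $y$-axis into cells on which $p=c-\lambda\ln|y|$ runs once around the circle. On $\mathcal K$ these cells have bounded length. Choose $y^*$ uniformly in the cell of $y_0$, and put $k=\lambda/y^*$. Up to $O(1/\lambda)$ in total variation, on $\mathcal K$ the variables $k,x_0,p_0$ are independent, $k$ has the density above, and $x_0,p_0$ are uniform.

With probability $1-o(1)$, during $2n$ steps the orbit avoids the glued line and $\sigma|\eta_j|\le\sqrt\sigma$. Then $(x_j,p_j)$ satisfies (6) with errors $O(Q^{-1/2})$, and $k_j=k+O(Q^{-1/2})$. Errors grow by at most a factor $C(\bar K)$ per step. For small $a_0$, the matrices $B_1$, $B_2$ and $B_2B_1$ thus differ by $o(1)$ from the corresponding derivatives of iterates of $T_k$, written in the coordinates $(\delta x,-\delta p/k)$.

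Let $\chi$ be the Lyapunov exponent of $T_k$ at $(x_0,p_0)$. The subadditive ergodic theorem and the invariance of $\chi$ show that $l_1-\chi$, $l_2-\chi$ and $d_1$ tend to zero in probability on $\mathcal K$. The mean of $\chi$ over all $k,x_0,p_0$ is $L_*$. This proves the lemma for $i=1$. For other $i$, use stationarity and the same argument with $\bar K+1$. ∎

By (4), $\bar L\le\mathbb El_1$. Letting $\bar K\to\infty$ gives $\limsup\bar L\le L_*$, including for $\sigma=0$.

For the lower bound we use the fact, exploited in [10], that a few noisy steps randomize the tangent direction. See [17] for earlier results on the stability of exponents under noise.

**Lemma 4.** *Let $0<\sigma\to0$. Let a direction be chosen as a function of the current point and the future noise. The probability that the current tangent vector makes with it an angle of sine at most $\sigma^2$ tends to zero.*

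*Proof.* Call the current time $4$, and condition on the state at time $0$ and on the future noise. Consider the map from the four forces $\sigma\eta_1,\dots,\sigma\eta_4$ to the point and the direction at time $4$.

First replace the twist by its linearization $p_0-k_0(y-y_0)$. Then $x_1,\dots,x_4$ can replace the forces as coordinates, and the final point is equivalent to $(x_3,x_4)$. The variations $u_j=\delta x_j$ obey

$$u_{j+1}=(2-k_0\cos x_j)u_j-u_{j-1},$$

and the final direction is $[u_3:u_4]$. Differentiating this recurrence gives

$$u_3\,\partial_{x_j}u_4-u_4\,\partial_{x_j}u_3=k_0u_j^2\sin x_j\qquad(j=1,2).$$

Since $(u_1,u_2)\ne(0,0)$, the map has rank three whenever $\sin x_1\sin x_2\neq0$.

Restrict to $|k_0|\le H$, to $|\sin x_1\sin x_2|\ge1/H$ on the noiseless orbit, to $|\eta_j|\le H$, and to $|y_0|\le Y-5$. The discarded probability tends to zero as $\lambda\to\infty$ and then $H\to\infty$. By compactness the rank condition is uniform on what remains. It persists for the true map, which converges in $C^2$ to the linearized one.

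The joint law of the point and the direction therefore has density at most $C_H\sigma^{-3}$, and the point lies in a set of area $C_H\sigma^2$. The probability in question is at most $C_H\sigma^{-3}\sigma^2\sigma^2\to0$. ∎

*End of the proof of Theorem 2.* We use an elementary form of the avalanche principle [18]. For a unit vector $v$,

$$|B_iv|\,\|B_i\|\ge3e^{2nd_i}\quad\Longrightarrow\quad\frac{|B_{i+1}B_iv|}{|B_iv|}\ge\tfrac12e^{-nd_i}\|B_{i+1}\|. \tag{23}$$

To see this, let $u$ be a unit vector most expanded by $B_{i+1}B_i$. Then $|B_iu|\ge e^{-nd_i}\|B_i\|$, and $B_{i+1}$ stretches $B_iu$ by at least $e^{-nd_i}\|B_{i+1}\|$. Since $\det B_i=1$, the sine of the angle between $B_iu$ and $B_iv$ is at most $e^{-nd_i}/3$. This gives (23).

Let $g_i$ be the growth rate per step of the stationary tangent vector in block $i$, so that $\mathbb Eg_i=\bar L$. Fix $\delta>0$. Since $\sigma\ge\lambda^{-\alpha}$, there is a fixed $J$ with $e^{-(J-1)n\delta/4}\le\sigma$ for all large $\lambda$.

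If $g_i\le-\delta/4$ for all $i<J$, then $B_{J-1}\cdots B_1$ shrinks the vector by a factor $\sigma$ or smaller. The sine of its angle with the most contracted direction is then at most $\sigma^2$. By Lemma 4 this has probability $o(1)$. So, on $\mathcal K$ and outside an event of probability $o(1)$, some $g_i$ with $i<J$ exceeds $-\delta/4$.

If $l_J>\delta$, Lemma 3 lets us assume that $l_1,\dots,l_J>\delta/2$ and $d_1,\dots,d_{J-1}<\delta/10$. Repeated use of (23) then gives $g_J\ge l_J-\delta/4$. If $l_J\le\delta$, then simply $g_J\ge-l_J\ge l_J-2\delta$. Hence

$$\bar L\ge L_*-2\delta-O(\bar K^{-1/2})-o(1).$$

Let $\lambda\to\infty$, then $\delta\to0$ and $\bar K\to\infty$. ∎

## 4. Discussion

Formula (22) identifies both factors in (1) at small $\lambda$. The local growth rate is $\lambda$ in the band $|I|<A$ and negligible outside it, so that

$$L\sim\lambda,\qquad\mu=4\pi A=\frac{2\pi}{|\sin(c/2)|}.$$

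The half-width $y_{\rm b}$ used in [5] is the mean of the extreme values of $|y|$ on the border, which is $A$ for this band. The band is narrowest as $c\to\pi$, where $A\to1/2$. Then $Ly_{\rm b}\sim\lambda/2$, which is the initial slope reported in [5] for the map without noise.

For other $c$ the coefficient in (2) is larger, and it is unbounded as $c$ approaches $0$. In the original variables $(\tau,w)$, the estimate $2\pi\lambda|W|$ of [5] thus acquires the factor $1/|\sin(c/2)|$ in the regime of Theorem 1(a).

The slope at small $\lambda$ depends on $c$, and the slope at large $\lambda$ does not. For a given $\kappa$, they agree for at most two values of $c$. In the noise ranges of Theorems 1(a) and 2, exact proportionality between $h$ and $\lambda$ therefore fails in general.

The main layer at large $\lambda$ corresponds to the critical parameter $\kappa=K_{\rm G}\approx0.9716$ of the standard map. The numerical value $K_{\rm G}\int_{K_{\rm G}}^\infty h_{\rm st}K^{-2}dK\approx0.625$ from [6] gives $C_\infty\approx8.1$, against $2\pi\approx6.3$. There is a simple reason why these slopes are close. Chirikov's approximation $h_{\rm st}\approx\max(0,\ln(K/2))$ gives exactly

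$$4\pi\int_2^\infty\ln\frac K2\,\frac{dK}{K^2}=2\pi.$$

The upper noise exponent $1/2$ in Theorem 1(a) is optimal, since by part (b) stronger noise multiplies the slope by $\pi/\sqrt8\approx1.11$.

We expect, but have not proved, that the exponent $3/2$ is also optimal. In one Lyapunov time $1/\lambda$, the noise moves an orbit by about $\sigma/\sqrt\lambda$, while the closest approach to the singular line is of order $\lambda$. For $\sigma\ll\lambda^{3/2}$, successive passages should remain correlated, and islands of the kind found in [19] may alter the coefficient. A lower bound on $h$ at $\sigma=0$ would have to control these correlations for infinite time.

## 5. Conclusions

For the separatrix map with vanishing noise, we have proved that the dynamical entropy is asymptotically linear in $\lambda$ in both limits. The adiabatic slope is $2\pi/|\sin(c/2)|$, and the law $h\approx2\pi\lambda$ of [5] is its value for the narrowest layer. The non-adiabatic slope is $4\pi\int_\kappa^\infty h_{\rm st}(K)K^{-2}dK$.

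Without noise, we have proved that $h=O(\lambda\ln\ln(1/\lambda))$ at small $\lambda$ for nonresonant $c$, and that the non-adiabatic slope is an asymptotic upper bound for $h/\lambda$ at large $\lambda$. Matching lower bounds without noise are not established here.
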